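\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{exa}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\FN}{\mathfrak F_N}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}

\title[Pitt-type inequality for Hardy averages]
{A direct proof of the Pitt-type inequality for Hardy averages of Fourier transforms in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the weighted inequality of Dyachenko, Nursultanov, Tikhonov, and Weisz for the Hardy--Ces\`aro and Hardy--Bellman averages of the Fourier transform, including the pointwise existence of these averages. One integration by parts and one application of Jensen's inequality replace net spaces, rearrangements, and interpolation. The same argument yields the dual theorem and the optimal range of the power weights.
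\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fourier inequalities with product weights}
For $x\in\R^d$ and a measurable function $f$, put
$$
\pr{x}:=|x_1|\cdots|x_d|,\qquad
\|f\|_{r,\alpha}:=\left(\int_{\R^d}\big(\pr{x}^\alpha|f(x)|\big)^r\,dx\right)^{1/r}.
$$
In this notation, the Hardy--Littlewood inequality takes the form
\begin{equation}\label{HL}
\|\widehat f\|_{p,1-2/p}\lesssim\|f\|_p,\qquad 1<p\le2.
\end{equation}
Here and below, $\lesssim$ hides a constant depending only on $d$ and the exponents, and $p'=p/(p-1)$. Estimate \eqref{HL} is a case of Pitt's inequality $\|\widehat f\|_{q,\beta}\lesssim\|f\|_{r,\alpha}$, valid when
$$
1<r\le q<\infty,\qquad \alpha=\frac1{r'}-\frac1q-\beta<\frac1{r'},\qquad \alpha\ge0,\qquad\beta\le0;
$$
see \cite[Sect.~1.1]{DNTW} and the references there.

Although \eqref{HL} fails for $p>2$, Dyachenko, Nursultanov, Tikhonov, and Weisz \cite{DNTW} showed that either one of the two sign restrictions can be dropped once the Fourier transform is averaged. They start from the truncated transform
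$$
\FN f(\xi):=\int_{Q_N}f(x)e^{-i(\xi,x)}\,dx,\qquad Q_N:=[-N/2,N/2]^d.
$$
Given $\varepsilon\in E:=\{0,1\}^d$, their operator $H_\varepsilon$ acts in the $j$-th variable by
$$
g\mapsto\frac1{t_j}\int_0^{t_j}g(y)\,dy\quad\text{if }\varepsilon_j=0,
\qquad
g\mapsto\int_{|t_j|}^\infty g(y\operatorname{sign}t_j)\,\frac{dy}{y}\quad\text{if }\varepsilon_j=1.
$$
These are the Hardy--Ces\`aro and Hardy--Bellman averages. They are defined for $t$ in $\R^d_*:=(\R\setminus\{0\})^d$. Writing $st:=(s_1t_1,\dots,s_dt_d)$ and changing variables, we have
\begin{equation}\label{H}
H_\varepsilon g(t)=\int_{(0,\infty)^d}g(st)\,\Phi_\varepsilon(s)\,ds,
\qquad
\Phi_\varepsilon(s):=\prod_{j=1}^d\varphi_{\varepsilon_j}(s_j),
\end{equation}
where $\varphi_0(y):=\chi_{(0,1)}(y)$ and $\varphi_1(y):=y^{-1}\chi_{(1,\infty)}(y)$. We read \eqref{H} as the limit of the integrals over $(0,R)^d$ as $R\to\infty$. By Remark~\ref{r1}\,(ii), nothing depends on this convention.

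Our goal is an elementary proof of the following statement.

\begin{thm}\label{t1}
Let $1<r\le q<\infty$ and
\begin{equation}\label{range}
-\frac1r<\alpha=\frac1{r'}-\frac1q-\beta<\frac1{r'}.
\end{equation}
Suppose that $\|f\|_{r,\alpha}<\infty$ and $\varepsilon\in E$. Then
$$
T_\varepsilon f(t):=\lim_{N\to\infty}H_\varepsilon\FN f(t)
$$
exists at every $t\in\R^d_*$, the convergence also holds in the norm $\|\cdot\|_{q,\beta}$, and
\begin{equation}\label{main}
\|T_\varepsilon f\|_{q,\beta}\lesssim\|f\|_{r,\alpha}.
\end{equation}
In particular, for every $1<r<\infty$,
\begin{equation}\label{special}
\|T_\varepsilon f\|_{r,1-2/r}\lesssim\|f\|_r
\qquad\text{and}\qquad
\|T_\varepsilon f\|_r\lesssim\|f\|_{r,1-2/r}.
\end{equation}
\end{thm}

\begin{rem}\label{r1}
(i) The case $\alpha\ge0$ is the main result of \cite{DNTW} (Theorem~1 there), and the case $\beta\le0$ is \cite[Th.~2]{DNTW}. Condition \eqref{range} also admits $\alpha<0<\beta$, which neither theorem covers. For $\varepsilon=0$ this condition is necessary; see Appendix~A.

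(ii) For $g=\FN f$, the integral \eqref{H} converges absolutely, so it equals the iterated Lebesgue integral taken in any order. To see this, use $\alpha<1/r'$ to choose $1<p<\min(r,2)$ with $\alpha<1/p-1/r=:1/v$. Then $\pr{x}^{-\alpha}\in L_v(Q_N)$, and H\"older's inequality gives $f\in L_p(Q_N)$. Hence $\FN f\in L_{p'}$ by the Hausdorff--Young inequality, while $\Phi_\varepsilon\in L_p$. This observation only reconciles the possible readings of \eqref{H} and plays no other part in the proof.

(iii) The formulation in \cite{DNTW} has $t\in\R^d$, with the tacit exclusion of the coordinate hyperplanes, where the formulas for $H_\varepsilon$ have no meaning. The exclusion is unavoidable. If $d=1$ and $f(x)=(1+|x|)^{-1}$, then $\|f\|_{r,\alpha}<\infty$ throughout \eqref{range}. However, the Bellman integral of $\FN f$ diverges at $t=0$, and the Ces\`aro average, extended to $t=0$ by continuity, equals $\int_{Q_N}f\to\infty$.
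\end{rem}

\subsection{Earlier proofs and related methods}
For $d=1$, the second inequality in \eqref{special} goes back to \cite{DNT}; see \cite[Rem.~1]{DNTW}. The proof in \cite{DNTW} first bounds $\FN f$ in a net space, by means of Nursultanov's interpolation theorems for anisotropic Lorentz and net spaces. Iterated rearrangements then connect the Lorentz norm with $\|f\|_{r,\alpha}$. A dyadic decomposition, a lemma on integrals over rectangles, and a discrete Hardy inequality connect the net norm with $H_\varepsilon$. Pointwise convergence needs a further lemma, and the case $\beta\le0$ a duality argument.

We apply the average to the exponential instead. The resulting kernel decays fast enough that one may take absolute values, and all the assertions follow from the single estimate \eqref{jensen} for a positive operator.

The ingredients are classical. Moving a Hardy average through the Fourier integral is an old device; see \cite[Ch.~III]{Tit} and the proof of \cite[Th.~2]{DNTW}. Lemma~\ref{l2} follows Schur's method for homogeneous kernels \cite[Th.~319]{HLP} and is a case of Young's convolution inequality on the multiplicative group $\R^d_*$ \cite[Th.~1.2.12]{Gra}. We prove it from scratch. Young's inequality is used in this way for Hausdorff operators in, e.g., \cite[Sect.~4]{YL}, and for product-weighted Pitt inequalities under a monotonicity-type hypothesis in \cite{Tok}.

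Closest in spirit is the work of Debernardi \cite{Deb}, who derives Pitt inequalities on the half-line from size estimates of the kernel alone. There the integral is split in two and a two-weight Hardy inequality is applied to each part. The argument below needs no splitting of the operator, no Hardy inequality, and no induction on the variables.

Averaged transforms are also the subject of the later paper \cite{DST}. We have not had access to its text and cannot compare its method with ours. The only earlier proof of the $d$-dimensional theorem known to us is the one in \cite{DNTW}. The net-space inequality of \cite{DNTW} and the results there on product Hardy spaces are separate statements, which we neither use nor reprove.

\subsection{Structure of the paper}
Section~\ref{s2} gives a majorant for the averaged exponentials, and Section~\ref{s3} estimates the corresponding positive operator. Theorem~\ref{t1} is deduced in Section~\ref{s4}. Appendix~A, which is not needed for the proof, shows that \eqref{range} cannot be relaxed.

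\section{Averaged kernels}\label{s2}

For $u\in\R\setminus\{0\}$, $R\ge1$, and $\delta\in\{0,1\}$, set
$$
k^R_\delta(u):=\int_0^R e^{-iyu}\varphi_\delta(y)\,dy,
\qquad
m(u):=\begin{cases}2+\ln(1/|u|),&|u|<1,\\ 2/|u|,&|u|\ge1.\end{cases}
$$

\begin{lem}\label{l1}
We have $|k_\delta^R(u)|\le m(u)$, and $k_\delta(u):=\lim_{R\to\infty}k_\delta^R(u)$ exists.
\end{lem}

\begin{proof}
The kernel $k_0^R(u)=\int_0^1e^{-iyu}\,dy$ does not depend on $R$, and its modulus is at most $\min(1,2/|u|)\le m(u)$. For $0<a\le b$, integration by parts gives
\begin{equation}\label{parts}
\left|\int_a^b e^{-iyu}\,\frac{dy}{y}\right|
\le\frac1{|u|}\left(\frac1a+\frac1b+\int_a^b\frac{dy}{y^2}\right)=\frac2{a|u|}.
\end{equation}
Thus $k_1^R(u)=\int_1^R e^{-iyu}\,dy/y$ converges as $R\to\infty$. Now take $a=\max(1,1/|u|)$. The range $y\le a$ contributes at most $\ln a$ to $|k_1^R(u)|$, and the remaining range, if any, at most $2/(a|u|)$. These two bounds add up to $m(u)$.
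\end{proof}

\section{Weighted inequality for the majorant}\label{s3}

Condition \eqref{range} says exactly that
$$
\gamma:=\beta+\frac1q=\frac1{r'}-\alpha\in(0,1).
$$
Consequently,
\begin{equation}\label{A}
A:=\int_\R|u|^\gamma m(u)\,\frac{du}{|u|}=\frac4\gamma+\frac2{\gamma^2}+\frac4{1-\gamma},
\qquad
|u|^\gamma m(u)\le2+\frac1\gamma\le A.
\end{equation}
Define
$$
Sf(t):=\int_{\R^d}|f(x)|\prod_{j=1}^d m(t_jx_j)\,dx,\qquad t\in\R^d_*.
$$

\begin{lem}\label{l2}
Under the assumptions of Theorem~\ref{t1}, $Sf(t)$ is finite for every $t\in\R^d_*$, and
$$
\|Sf\|_{q,\beta}\le A^d\,\|f\|_{r,\alpha}.
$$
\end{lem}

\begin{proof}
We may assume that $\|f\|_{r,\alpha}=1$. On $\R^d_*$, put $d\mu(x):=dx/\pr{x}$ and
$$
w(x):=A^{-d}\prod_{j=1}^d|x_j|^\gamma m(x_j),
\qquad
F(x):=\pr{x}^{1-\gamma}|f(x)|.
$$
Since $1-\gamma=\alpha+1/r$, we have $\int F^r\,d\mu=1$. By \eqref{A} and the invariance of $\mu$ under $x\mapsto tx$,
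$$
0\le w\le1,\qquad \int w(tx)\,d\mu(x)=\int w(tx)\,d\mu(t)=1.
$$
Hence
$$
G(t):=A^{-d}\pr{t}^\gamma Sf(t)=\int F(x)\,w(tx)\,d\mu(x)
$$
is the mean of $F$ with respect to a probability measure. Jensen's inequality and $w\le1$ give
\begin{equation}\label{jensen}
G(t)^r\le\int F(x)^r\,w(tx)\,d\mu(x)\le1,\qquad t\in\R^d_*.
\end{equation}
So $Sf(t)<\infty$, and $G^q\le G^r$ because $q\ge r$. Using $\gamma q-1=\beta q$ and integrating the first inequality of \eqref{jensen} in $t$, we get
$$
A^{-dq}\,\|Sf\|_{q,\beta}^q=\int G^q\,d\mu\le\int G^r\,d\mu\le\int F^r\,d\mu=1,
$$
as required.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

Fix $t\in\R^d_*$. By Lemma~\ref{l2}, the function $|f(x)|\prod_j m(t_jx_j)$ is integrable over $\R^d$. As $m$ has a positive lower bound on bounded sets, it follows that $f\in L_1(Q_N)$. Therefore, by Fubini's theorem,
$$
\int_{(0,R)^d}\FN f(st)\,\Phi_\varepsilon(s)\,ds
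=\int_{Q_N}f(x)\prod_{j=1}^d k^R_{\varepsilon_j}(t_jx_j)\,dx.
$$
By Lemma~\ref{l1}, the same integrable function dominates the integrand on the right for all $R\ge1$ and all $N$. Letting first $R\to\infty$ and then $N\to\infty$, we obtain by dominated convergence
$$
H_\varepsilon\FN f(t)=\int_{Q_N}f(x)\prod_{j=1}^d k_{\varepsilon_j}(t_jx_j)\,dx
\;\longrightarrow\;
\int_{\R^d}f(x)\prod_{j=1}^d k_{\varepsilon_j}(t_jx_j)\,dx.
$$
Thus $T_\varepsilon f(t)$ exists and equals the last integral. In particular,
$$
|T_\varepsilon f|\le Sf,
\qquad
|T_\varepsilon f-H_\varepsilon\FN f|\le S\big(f\chi_{\R^d\setminus Q_N}\big).
$$
Lemma~\ref{l2} now gives \eqref{main} with the constant $A^d$, and also
$$
\|T_\varepsilon f-H_\varepsilon\FN f\|_{q,\beta}
\le A^d\,\big\|f\chi_{\R^d\setminus Q_N}\big\|_{r,\alpha}\to0,\qquad N\to\infty.
$$
The two inequalities in \eqref{special} correspond to $q=r$ with $\alpha=0$ and with $\beta=0$, respectively. \qed

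\section*{Appendix A. Sharpness of the range of weights}

\begin{exa}
Let $1<r\le q<\infty$ and $\alpha,\beta\in\R$. If
$\|H_0\widehat{f_\lambda}\|_{q,\beta}\lesssim\|f_\lambda\|_{r,\alpha}$
for all the functions $f_\lambda:=\chi_{[\lambda,2\lambda]^d}$, $\lambda>0$, then \eqref{range} holds.
\end{exa}

A direct computation gives $H_0\widehat{f_\lambda}(t)=\lambda^d\prod_j h(\lambda t_j)$, where
$$
h(u):=\int_1^2k_0(uy)\,dy=\frac1{iu}\left(\ln2-\int_1^2e^{-iyu}\,\frac{dy}{y}\right).
$$
Here $h(u)\to1$ as $u\to0$ and, by \eqref{parts}, $|uh(u)|\to\ln2$ as $|u|\to\infty$. The norm $\|H_0\widehat{f_\lambda}\|_{q,\beta}$ is therefore finite only if
$$
0<\beta+\frac1q<1.
$$
In that case the two sides of the assumed inequality are positive constant multiples of $\lambda^{d(1-\beta-1/q)}$ and $\lambda^{d(\alpha+1/r)}$. Since $\lambda>0$ is arbitrary, the exponents must agree, that is, $\beta+1/q=1/r'-\alpha$. Together these two conditions are \eqref{range}.

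\end{document}
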